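\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A contraction principle for multiple orthogonal polynomials]
{A contraction principle for multiple orthogonal polynomials and their stable computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple orthogonal polynomials of Angelesco and Nikishin systems can be described by coupled ordinary orthogonality relations with unknown weights. We prove that these relations define a strict contraction in the total variation norm of the logarithms of the weights. The best contraction constant is explicit. It depends only on the underlying intervals, and not on the measures or the degrees. The theorem covers type I and type II polynomials and, more generally, Hermite--Pad\'e problems on oriented trees with separated intervals.

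It follows that the polynomials are Lipschitz stable under multiplicative changes of the measures, uniformly in the degrees.

We also show that repeated Christoffel and Geronimus transforms amplify errors in the Jacobi coefficients at most polynomially. Together these results give an algorithm with a complete rounding error analysis. For a fixed number of measures, it finds all $n$ zeros to accuracy $\eps$ with a nearly quadratic number of operations on numbers of $O(\log(n/\eps))$ bits. For Angelesco systems it also produces the nearest neighbour recurrence coefficients and the weights of simultaneous Gaussian quadrature.
\end{abstract}
\maketitle

\section{Introduction}

The monic orthogonal polynomials of a positive measure $\nu$ on a compact interval are generated by its Jacobi coefficients $a_n>0$ and $b_n\in\R$ through
\begin{equation}\label{eq:three}
P_{n+1}(x)=(x-b_n)P_n(x)-a_nP_{n-1}(x).
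\end{equation}
Their zeros are eigenvalues of a symmetric tridiagonal matrix. Hence they are insensitive to errors in these coefficients and can be computed reliably, however irregular $\nu$ may be. This is the basis of the Golub--Welsch method~\cite{GW}.

For $r$ measures $\mu_1,\dots,\mu_r$ and a multi-index $\bm n$, the type II multiple orthogonal polynomial $P_{\bm n}$ is monic of degree $|\bm n|=n_1+\dots+n_r$ and satisfies
\begin{equation}\label{eq:typeII}
\int x^kP_{\bm n}(x)\dd\mu_j(x)=0,\qquad 0\le k<n_j,\quad 1\le j\le r.
\end{equation}
The type I polynomials $A^{(j)}_{\bm n}$ have degrees less than $n_j$, and $\sum_jA^{(j)}_{\bm n}\mu_j$ annihilates the polynomials of degree at most $|\bm n|-2$. The zeros of $P_{\bm n}$ are the nodes of simultaneous Gaussian quadrature~\cite{Borges}.

The problem of computing such quadrature rules efficiently and stably goes back to~\cite[\S4.3]{VAC}; see~\cite{VAGW}. The usual method has two stages. First one needs recurrence coefficients. Filipuk, Haneczok and Van Assche~\cite{FHV} obtain them from the Jacobi coefficients of the $\mu_j$ by a recursion over all multi-indices up to a given length. Kozhan and Vaktn\"as~\cite{KV} showed that, when one measure has finite support, this recursion computes a Christoffel transform, that is, the multiplication of the other measures by a polynomial. They asked how it compares in practice with a succession of one-step transforms. In the second stage one finds the eigenvalues of a banded Hessenberg matrix, which can be severely ill-conditioned. Balancing helps for a number of explicit families~\cite{LMVV}, and methods for discrete measures are developed in~\cite{FVV}. We know of no earlier method with a proved error bound that is polynomial in $|\bm n|$ for general Angelesco or Nikishin systems.

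\medskip

We use the link between Christoffel transforms and multiple orthogonality in the direction opposite to~\cite{KV}. Suppose that $\mu_1$ and $\mu_2$ live on disjoint intervals. Then $P_{\bm n}=Q_1Q_2$, where $Q_1$ is the ordinary orthogonal polynomial of degree $n_1$ for $|Q_2|\mu_1$, and $Q_2$ is the one of degree $n_2$ for $|Q_1|\mu_2$. So $(Q_1,Q_2)$ is a fixed point of a map that involves only Christoffel transforms and symmetric eigenvalue problems.

Relations of this kind are classical~\cite{GR,GRS}, and the fixed point formulation is a standard tool for strong asymptotics~\cite{Apt,GL,ADY}. There one assumes conditions of Szeg\H{o} type, studies a limiting operator, and locates the fixed point for large $|\bm n|$ by a topological argument. Banach's theorem is applied in~\cite{GL}, for instance, to an iterate of the limiting operator.

Our main result, Theorem~\ref{thm:main}, is that the map itself is a global contraction, for all degrees and with no regularity assumption on the measures. If the intervals are separated by gaps of length at least $g$ and lie in an interval of length $D$, then the contraction constant is at most
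\[
\frac{\sqrt D-\sqrt g}{\sqrt D+\sqrt g},
\]
whatever the number of measures. The proof rests on an inequality for a single measure (Section~\ref{ss:one}). When $\nu$ is replaced by $e^h\nu$, the zeros of the orthogonal polynomial and of the function of the second kind move by a total distance of at most the variation of $h$, measured in the Hilbert metric of the interval. Section~\ref{ss:pert} deduces a perturbation bound for multiple orthogonal polynomials that is independent of the degrees.

The remaining sections concern computation. Rounding errors in one Christoffel step were analysed by Bueno and Dopico~\cite{BD}, but multiplying one-step bounds gives an estimate that is exponential in the number of steps. In Section~\ref{ss:repeated} we use total positivity to prove a polynomial bound. The algorithm is stated and analysed in Section~\ref{ss:alg}. Section~\ref{ss:weights} treats recurrence coefficients and quadrature weights of Angelesco systems.

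We work with compact intervals that do not touch their neighbours. For Nikishin systems the data are the generating measures, and the multi-indices are non-increasing, which includes the step-line. General AT systems are not covered, and we make no claim about the stability of the recursion of~\cite{FHV}.

\section{Preliminaries}

\subsection{Orthogonal polynomials and functions of the second kind}\label{ss:QR}

Let $N\ge0$, and let $\nu$ be a finite positive measure on $\Delta=[\alpha,\beta]$ with more than $N$ points in its support. Let $Q$ be its monic orthogonal polynomial of degree $N$, and put
\[
\gamma=\int Q^2\dd\nu,\qquad R(z)=\frac1\gamma\int\frac{Q(x)\dd\nu(x)}{z-x}.
\]
We call $(Q,R)$ the \emph{pair of degree $N$} of $\nu$. It is unchanged when $\nu$ is multiplied by a constant. By orthogonality,
\begin{equation}\label{eq:m}
Q(z)R(z)=m(z):=\frac1\gamma\int\frac{Q(x)^2\dd\nu(x)}{z-x}.
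\end{equation}
Thus $Q$ and $R$ have no zeros in $\C\setminus\Delta$, and $R(z)\sim z^{-N-1}$ at infinity.

If $\nu$ has infinite support, we write $\nu^M$ for its $M$-point Gauss rule. Its nodes lie in $(\alpha,\beta)$, its moments agree with those of $\nu$ up to order $2M-1$, and $\nu^M\to\nu$ weakly.

We need A.~Markov's monotonicity theorem~\cite[\S6.12]{Sz}.

\begin{lem}\label{lem:markov}
If $h$ is non-decreasing on $\Delta$, then replacing $\nu$ by $e^h\nu$ moves no zero of $Q$ to the left.
\end{lem}
\begin{proof}
Let $Q_s$ correspond to $\nu_s=e^{sh}\nu$, and let $\xi(s)$ be one of its zeros. Differentiate $\int Q_s\,p\dd\nu_s=0$ for a fixed $p$ of degree less than $N$, and then choose $p=Q_s/(x-\xi)$. This gives
\[
\xi'(s)\int p^2\dd\nu_s=\int p(x)^2(x-\xi)\big(h(x)-h(\xi)\big)\dd\nu_s(x)\ge0.\qedhere
\]
\end{proof}

\subsection{Finitely supported measures}\label{ss:finite}

Let $\nu=\sum_{i=1}^M\omega_i\delta_{t_i}$, where $t_1<\dots<t_M$, $\omega_i>0$ and $M>N$. Put $W=\prod_i(x-t_i)$. Then $R=U/W$ with $U$ monic of degree $M-N-1$, and comparing residues gives
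\begin{equation}\label{eq:res}
\gamma\,U(t_i)=\omega_i\,W'(t_i)\,Q(t_i).
\end{equation}
If $\deg p\le M-N-2$, then $\sum_iQ(t_i)p(t_i)/W'(t_i)=0$. So $U$ is the orthogonal polynomial of the measure with masses
\begin{equation}\label{eq:dual}
\omega_i^*=\frac1{\omega_iW'(t_i)^2}
\end{equation}
at the same points. This duality is due to de Boor and Saff~\cite{dBS}. In particular, the zeros of $Q$ and of $U$ lie in $(t_1,t_M)$.

Up to a constant factor, $\nu$ is determined by its Jacobi matrix $J$. This is the symmetric $M\times M$ matrix with diagonal $b_0,\dots,b_{M-1}$ and off-diagonal $\sqrt{a_1},\dots,\sqrt{a_{M-1}}$. The polynomials $W$, $Q$ and $U$ are the characteristic polynomials of $J$, of its leading block of size $N$, and of its trailing block of size $M-N-1$. For $U$, apply Cramer's rule to the $(0,N)$ entry of $(z-J)^{-1}$, which is a multiple of $R$.

For a positive function $\varphi$ we write $J^\varphi$ for the Jacobi matrix of $\varphi\nu$. It has the same spectrum as $J$. If $\varphi=|x-y|$ with $y\notin[t_1,t_M]$, its coefficients are given by the \emph{Christoffel step}~\cite{Gal}
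\begin{equation}\label{eq:step}
\begin{gathered}
p_0=p_M=0,\qquad p_k=a_k/q_{k-1}\quad(0<k<M),\qquad q_k=(b_k-y)-p_k,\\
\wh a_k=q_kp_k,\qquad \wh b_k=y+q_k+p_{k+1}.
\end{gathered}
\end{equation}
This step interchanges the two Cholesky factors of $\pm(J-y)$. Its inverse is the \emph{Geronimus step}, which corresponds to $\varphi=|x-y|^{-1}$. It is performed by reversing the order of the rows and columns, applying~\eqref{eq:step}, and reversing again.

\subsection{Multiple orthogonality on oriented trees}\label{ss:trees}

Fix an oriented tree with edges $j=1,\dots,r$, where $r\ge2$. The edge $j$ goes from a vertex $j^-$ to a vertex $j^+$, and we write $j\ni v$ if $v\in\{j^-,j^+\}$. Each edge carries an interval $\Delta_j=[\alpha_j,\beta_j]$, a finite positive measure $\sigma_j$ on $\Delta_j$ with infinite support, and an integer $N_j\ge0$.

Two edges with a common vertex are called adjacent, and \emph{we assume that adjacent edges have disjoint intervals}. Let $g>0$ be the least distance between two such intervals, and let $D$ be the length of the convex hull of $\bigcup_j\Delta_j$. Put
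\[
d_v=\sum_{j^-=v}N_j-\sum_{j^+=v}(N_j+1).
\]

\begin{defn}\label{def:HP}
A solution of the Hermite--Pad\'e problem on the tree is a family of functions
\[
\Psi_v(z)=B_v(z)+\sum_{j^+=v}\int\frac{\Psi_{j^-}(x)\dd\sigma_j(x)}{z-x},
\]
with real polynomials $B_v$, such that $\Psi_v(z)=O(z^{d_v})$ at infinity for every vertex $v$.
\end{defn}

This follows the approach of~\cite{GRS,AL,Lys}. It contains the four classical problems.

\smallskip
\emph{Angelesco systems.} Here the $\mu_j=\sigma_j$ live on pairwise disjoint intervals. For the star with edges $0\to j$ and $N_j=n_j$, the function $\Psi_0$ is a multiple of $P_{\bm n}$. For the star with edges $j\to0$ and $N_j=n_j-1\ge0$, the functions $\Psi_j$ are the type I polynomials.

\smallskip
\emph{Nikishin systems.} Write $\mathcal Cs(z)=\int(z-x)^{-1}\dd s(x)$. Define $s_{j,j}=\sigma_j$ and $s_{i,j}=(\mathcal Cs_{i+1,j})\,\sigma_i$ for $i<j$, and let $\mu_j=s_{1,j}$. Suppose that $n_1\ge\dots\ge n_r\ge1$.

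For type II, take the path with edges $j-1\to j$ and $N_j=n_j+\dots+n_r$. Then $\Psi_{i-1}\sigma_i$ annihilates the polynomials of degree less than $n_i$. For $i<j$ and $k<n_j$, Fubini's theorem therefore gives
\[
\int x^k\Psi_i\dd s_{i+1,j}=-\int x^k\Psi_{i-1}\dd s_{i,j}.
\]
Descending from $i=j-1$ to $i=1$ shows that $\Psi_0$ satisfies~\eqref{eq:typeII}.

For type I, reverse the path and lower each $N_j$ by one. By descending induction,
\[
\Psi_i=A^{(i)}+\sum_{j>i}A^{(j)}\,\mathcal Cs_{i+1,j}
\]
with polynomials $A^{(j)}$ such that $\deg A^{(j)}<n_j$ for $j\ge1$. The condition $\Psi_0=O(z^{-|\bm n|})$ says that these are the type I polynomials. Polynomials of both types are unique up to a constant factor~\cite{FL}.

\smallskip
The next lemma is proved by the usual count of zeros; compare~\cite{GRS,Lys}.

\begin{lem}\label{lem:unique}
The space of solutions in Definition~\ref{def:HP} has dimension at most one.
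\end{lem}
\begin{proof}
Take a non-zero solution and let $V$ be the set of vertices with $\Psi_v\not\equiv0$. If $j^-\in V$, then $j^+\in V$. For such $j$, let $z_j$ be the number of distinct zeros of $\Psi_{j^-}$ on $\Delta_j$. We claim that if $v\in V$ and $\Psi_v=O(z^d)$, then
\begin{equation}\label{eq:count}
\sum_{j^-=v}z_j\le d+s,\qquad\text{where}\quad s=\sum_{j^+=v,\ j^-\in V}(z_j+1).
\end{equation}
If $s=0$, then $\Psi_v$ is a polynomial and this is clear. Otherwise let $Z$ be the monic polynomial with the zeros counted on the left. If~\eqref{eq:count} fails, then $\Psi_v/Z=O(z^{-s-1})$. By Liouville's theorem, $\Psi_v/Z$ is the Cauchy transform of $\sum_{j^+=v}(\Psi_{j^-}/Z)\,\sigma_j$. This non-zero measure then annihilates all polynomials of degree less than $s$, although its density changes sign at most $s-1$ times. This contradiction proves the claim.

Add the inequalities~\eqref{eq:count} over $v\in V$, with $d=d_v$. The result is
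\[
0\le-\sum_{j^-\notin V,\ j^+\in V}(N_j+1).
\]
Hence $V$ contains every vertex and all the inequalities are equalities. So no $\Psi_v$ is $O(z^{d_v-1})$, and a solution is determined by the coefficient of $z^{d_v}$ in any one $\Psi_v$.
\end{proof}

\subsection{The fixed point map}\label{ss:T}

Let $X$ be the space of tuples $f=(f_1,\dots,f_r)$, where $f_j$ is a continuous real function of bounded variation on $\Delta_j$, taken modulo constants. It is a Banach space with the norm
\[
\|f\|=\sum_{j=1}^r\Var_{\Delta_j}f_j .
\]
For $f\in X$, let $(Q_j,R_j)$ be the pair of degree $N_j$ of $e^{f_j}\sigma_j$. Put
\[
F_{j,j^-}=Q_j,\qquad F_{j,j^+}=R_j,\qquad G_{j,v}=\prod_{i\ni v,\ i\ne j}F_{i,v},
\]
and define $T\colon X\to X$ by
\begin{equation}\label{eq:T}
(Tf)_j=\log\left|\frac{G_{j,j^-}}{G_{j,j^+}}\right|\quad\text{on }\Delta_j.
\end{equation}
For type II Angelesco polynomials, $e^{(Tf)_j}\mu_j$ is the Christoffel transform $\prod_{i\ne j}|Q_i|\,\mu_j$.

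\begin{prop}\label{prop:fixed}
Suppose that $Tf=f$, and put $\Phi_v=\prod_{j\ni v}F_{j,v}$. Then there are constants $c_v\ne0$ such that $\Psi_v=c_v\Phi_v$ solves the Hermite--Pad\'e problem.
\end{prop}
\begin{proof}
We have $\Phi_v\sim z^{d_v}$ at infinity. The equation $Tf=f$ gives constants $\kappa_j\ne0$ with
\[
\gamma_j^{-1}G_{j,j^+}Q_je^{f_j}=\kappa_j\Phi_{j^-}\quad\text{on }\Delta_j .
\]
If $j^+=v$, then $\Phi_v=G_{j,v}R_j$, and $G_{j,v}$ is analytic near $\Delta_j$. Therefore
\[
\Phi_v(z)-\kappa_j\int\frac{\Phi_{j^-}\dd\sigma_j}{z-x}
=\frac1{\gamma_j}\int\frac{G_{j,v}(z)-G_{j,v}(x)}{z-x}\,Q_je^{f_j}\dd\sigma_j
\]
is analytic near $\Delta_j$. Subtracting from $\Phi_v$ the integrals for all edges entering $v$ leaves an entire function of polynomial growth, that is, a polynomial. On a tree we can choose $c_v\neq0$ with $c_{j^-}=\kappa_jc_{j^+}$ for every $j$.
\end{proof}

\section{Main results}

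\subsection{Displacement of zeros for one measure}\label{ss:one}

For $\Delta=[\alpha,\beta]$ and $\alpha<t<\beta$, put
\[
\lambda(t)=\log\frac{t-\alpha}{\beta-t},\qquad\text{so that}\qquad
\lambda'(t)=\frac1{t-\alpha}+\frac1{\beta-t}=\int_{\R\setminus\Delta}\frac{\dd y}{(y-t)^2}.
\]
The quantity $|\lambda(t)-\lambda(t')|$ is the Hilbert distance between $t$ and $t'$. For a Borel set $S\subset\R\setminus\Delta$ define
\begin{equation}\label{eq:thetaS}
\theta_\Delta(S)=\sup_{\alpha<t<\beta}\ \frac1{\lambda'(t)}\int_S\frac{\dd y}{(y-t)^2}\le1.
\end{equation}

\begin{thm}\label{thm:one}
Let $\nu$ be a measure on $\Delta$ whose support is either infinite or a finite subset of $(\alpha,\beta)$ with more than $N$ points. Let $h$ be continuous and of bounded variation on $\Delta$. Let $(Q,R)$ and $(\wt Q,\wt R)$ be the pairs of degree $N$ of $\nu$ and $e^h\nu$, and let $x_k$ and $\wt x_k$ be the zeros of $Q$ and $\wt Q$ in increasing order. Then:
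\begin{itemize}
\item[i)] $\displaystyle\sum_{k=1}^N|\lambda(\wt x_k)-\lambda(x_k)|\le\Var h$.
\item[ii)] For Borel sets $S_1,S_2\subset\R\setminus\Delta$,
\[
\int_{S_1}\Big|\Big(\log\frac{\wt Q}Q\Big)'\Big|\dd y+\int_{S_2}\Big|\Big(\log\frac{\wt R}R\Big)'\Big|\dd y
\le\max\{\theta_\Delta(S_1),\theta_\Delta(S_2)\}\,\Var h .
\]
\item[iii)] For $z\in\C\setminus\Delta$, with the branches that vanish at infinity,
\[
\Big|\log\frac{\wt Q(z)}{Q(z)}\Big|+\Big|\log\frac{\wt R(z)}{R(z)}\Big|\le\frac{\beta-\alpha}{4\dist(z,\Delta)}\,\Var h .
\]
\end{itemize}
\end{thm}
\begin{proof}
First let $\nu$ be supported on $M$ points. We may assume $M\ge2$, and we use the notation of Section~\ref{ss:finite}. Let $y_k$ and $\wt y_k$ be the ordered zeros of $U$ and $\wt U$. We prove that
\begin{equation}\label{eq:both}
\sum_k|\lambda(\wt x_k)-\lambda(x_k)|+\sum_k|\lambda(\wt y_k)-\lambda(y_k)|\le\Var h.
\end{equation}

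Put $\ell(t)=\log\frac{t-t_1}{t_M-t}$. Divide~\eqref{eq:res} at $t_M$ by~\eqref{eq:res} at $t_1$ and take logarithms of absolute values:
\[
\sum_k\ell(x_k)-\sum_k\ell(y_k)=\log\frac{\omega_M}{\omega_1}+\log\left|\frac{W'(t_M)}{W'(t_1)}\right|.
\]
Subtracting this from the same identity for $e^h\nu$, we obtain
\begin{equation}\label{eq:law}
\sum_k\big(\ell(\wt x_k)-\ell(x_k)\big)+\sum_k\big(\ell(y_k)-\ell(\wt y_k)\big)=h(t_M)-h(t_1).
\end{equation}

Suppose that $h$ is non-decreasing. Then $\wt x_k\ge x_k$ by Lemma~\ref{lem:markov}. The dual masses~\eqref{eq:dual} are multiplied by $e^{-h}$, so the same lemma gives $\wt y_k\le y_k$. Thus every term on the left of~\eqref{eq:law} is non-negative. Since $\lambda'\le\ell'$ on $(t_1,t_M)$, we get~\eqref{eq:both}.

A general $h$ can be written as $h_1-h_2$, with $h_1,h_2$ non-decreasing and $\Var h=\Var h_1+\Var h_2$. Compare both $\nu$ and $e^h\nu$ with $e^{h_1}\nu$ and use the triangle inequality. This proves~\eqref{eq:both}, and hence i).

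Next, $\wt R/R=\wt U/U$, and
\[
\log\frac{\wt Q(z)}{Q(z)}=-\sum_k\int_{x_k}^{\wt x_k}\frac{\dd t}{z-t},\qquad
\log\frac{\wt R(z)}{R(z)}=-\sum_k\int_{y_k}^{\wt y_k}\frac{\dd t}{z-t}.
\]
Differentiate in $z$ and integrate the absolute values over $S_1$ and $S_2$. Then ii) follows from~\eqref{eq:thetaS} and~\eqref{eq:both}. Part iii) follows from~\eqref{eq:both} and $\lambda'\ge4/(\beta-\alpha)$.

If the support is infinite, apply the above to $\nu^M$ and $e^h\nu^M$. These converge weakly to $\nu$ and $e^h\nu$. So the zeros of the polynomials converge, and the pairs converge locally uniformly in $\C\setminus\Delta$. All three statements pass to the limit, the second by Fatou's lemma.
\end{proof}

\begin{rem}
It is essential that~\eqref{eq:both} bounds the two sums together. Separate bounds for $Q$ and $R$ would double the constant in the next theorem.
\end{rem}

\subsection{The contraction theorem}

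For an edge $j$ and a vertex $v$ of $j$, let $S_{j,v}$ be the union of the intervals $\Delta_i$ with $i\ni v$ and $i\ne j$. Define
\[
\theta=\max_{j\ni v}\theta_{\Delta_j}(S_{j,v}),
\]
the maximum being taken over all such pairs $(j,v)$.

\begin{thm}\label{thm:main}
For all measures $\sigma_j$, all degrees $N_j$, and all $f,\wt f\in X$,
\begin{equation}\label{eq:contr}
\|T\wt f-Tf\|\le\theta\,\|\wt f-f\|,\qquad\text{and}\qquad
\theta\le\frac{\sqrt D-\sqrt g}{\sqrt D+\sqrt g}<1.
\end{equation}
Hence $T$ has a unique fixed point $f^*$. It gives, through Proposition~\ref{prop:fixed}, the solution of the Hermite--Pad\'e problem, which is unique up to a constant factor. For every $f\in X$ and $k\ge0$,
\begin{equation}\label{eq:conv}
\|T^kf-f^*\|\le\frac{\theta^k}{1-\theta}\,\|Tf-f\|.
\end{equation}
For every tree and every choice of intervals, $\theta$ is the least Lipschitz constant of $T$ that is valid for all measures and degrees.
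\end{thm}
\begin{proof}
For fixed $j$ and $v$, the function $F_{j,v}$ appears in $(Tf)_i$ exactly when $i\ni v$ and $i\ne j$. The corresponding intervals $\Delta_i$ are pairwise disjoint, and their union is $S_{j,v}$. By the triangle inequality,
\[
\|T\wt f-Tf\|\le\sum_{j=1}^r\bigg(\int_{S_{j,j^-}}\Big|\Big(\log\frac{\wt Q_j}{Q_j}\Big)'\Big|\dd y
+\int_{S_{j,j^+}}\Big|\Big(\log\frac{\wt R_j}{R_j}\Big)'\Big|\dd y\bigg).
\]
By Theorem~\ref{thm:one}~ii), the $j$-th term is at most $\theta\Var(\wt f_j-f_j)$.

To estimate $\theta$, take $t\in(\alpha_j,\beta_j)$ and put $s=\beta_j-t$. The part of $S_{j,v}$ to the right of $\Delta_j$ lies in $[\beta_j+g,\beta_j+D]$. Its contribution to the integral in~\eqref{eq:thetaS} is at most
\[
\frac{D-g}{(s+g)(s+D)}\le\frac{D-g}{(\sqrt D+\sqrt g)^2}\cdot\frac1s .
\]
The part to the left is estimated in the same way with $s=t-\alpha_j$. Adding the two estimates proves~\eqref{eq:contr}. The statements about $f^*$ follow from Banach's theorem, Proposition~\ref{prop:fixed} and Lemma~\ref{lem:unique}.

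For sharpness, fix $j$, $v$ and $t\in(\alpha_j,\beta_j)$, and for the moment let $\sigma_j$ be supported on $\{\alpha_j,\beta_j\}$. If $v=j^-$, take $N_j=1$, so that $Q_j$ has one zero and $R_j=1/W$. If $v=j^+$, take $N_j=0$, so that $Q_j=1$ and $R_j$ has one zero. In both cases we can choose the two masses so that this zero is $t$.

Let $f=0$, and let $\wt f$ have a small non-zero linear function as its $j$-th component and no other non-zero component. The zero moves to some $\wt t$, and by~\eqref{eq:law} and~\eqref{eq:T},
\[
\|\wt f-f\|=\Big|\int_t^{\wt t}\lambda'(s)\dd s\Big|,\qquad
\|T\wt f-Tf\|=\Big|\int_t^{\wt t}\int_{S_{j,v}}\frac{\dd y}{(y-s)^2}\dd s\Big|.
\]
For suitable $j$, $v$, $t$ and $\wt f$, the ratio is arbitrarily close to $\theta$. It is weakly continuous in $\sigma_j$, so it remains close to $\theta$ for nearby measures with infinite support.
\end{proof}

\subsection{Perturbations of the measures}\label{ss:pert}

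From now on $Q_j$, $R_j$ and $\Phi_v$ refer to the fixed point $f^*$. We denote the ordered zeros of $Q_j$ by $x_{j,k}$, and the function $\lambda$ of $\Delta_j$ by $\lambda_j$.

\begin{cor}\label{cor:pert}
Let $h\in X$, and use tildes for the problem with measures $e^{h_j}\sigma_j$ and the same degrees. Then
\[
\sum_{j,k}|\lambda_j(\wt x_{j,k})-\lambda_j(x_{j,k})|\le\frac{\|h\|}{1-\theta},
\qquad
\Big|\log\frac{\wt\Phi_v(y)}{\Phi_v(y)}\Big|\le\frac{\|h\|}{1-\theta}
\quad\text{for real }y\notin\bigcup_{j\ni v}\Delta_j .
\]
\end{cor}
\begin{proof}
The map for the new problem is $f\mapsto T(f+h)$. If $\wt f^*$ is its fixed point, then $f=\wt f^*+h$ satisfies $f=Tf+h$. So $\|f-f^*\|\le\|h\|/(1-\theta)$ by~\eqref{eq:conv} with $k=0$. Now apply Theorem~\ref{thm:one} on each edge. For the second bound take $S_1=S_2=\R\setminus\Delta_j$ in part ii) and integrate from infinity.
\end{proof}

\begin{rem}
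For a one-step Christoffel transform of an Angelesco system, the old and new zeros interlace in the sense of~\cite{KV}. Corollary~\ref{cor:pert} bounds the total distance they travel. It allows a different polynomial or rational factor on each interval, provided that the factor has no zeros or poles there.
\end{rem}

\subsection{Repeated Christoffel and Geronimus transforms}\label{ss:repeated}

For the rest of the paper we rescale so that all $\Delta_j$ lie in $[-1,1]$. In particular $g<2$. The letters $C$ and $c$ denote positive constants that depend only on $g$ and may change from line to line.

For Jacobi matrices of size $M$ put
\[
d(J,J')=\max\Big\{\max_k|b_k-b_k'|,\ \max_k|\log a_k-\log a_k'|\Big\}.
\]
On bounded sets of matrices, the operator norm of $J-J'$ is at most a constant times $d(J,J')$.

\begin{thm}\label{thm:lip}
Let $J$ and $J'$ have spectra in an interval $I\subset[-2,2]$. Let $\varphi=\prod_{i=1}^n|x-y_i|^{\pm1}$, where $n\ge1$, $y_i\in[-2,2]$ and $\dist(y_i,I)\ge g/2$. Then
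\[
d(J^\varphi,J'^\varphi)\le C(nM)^2\,d(J,J').
\]
If all factors increase on $I$, or all decrease, then $(nM)^2$ may be replaced by $nM$.
\end{thm}
\begin{proof}
The general case follows by treating first the increasing and then the decreasing factors. The reflection $x\mapsto-x$ interchanges these two kinds. So we may assume that every factor is either $x-y$ with $y$ to the left of $I$, or $(y-x)^{-1}$ with $y$ to the right of $I$.

Put $\delta=d(J,J')$ and $\Sigma=\operatorname{diag}(1,-1,1,\dots)$. Let $B=J-y$ in the first case and $B=\Sigma(y-J)\Sigma$ in the second. Then $B$ is tridiagonal, its off-diagonal entries are positive, and its eigenvalues are at least $g/2$. By Weyl's inequality, replacing $J$ by $J'$ changes the logarithm of each principal minor of $B$ by at most $CM\delta$.

Every minor of a tridiagonal matrix either vanishes identically or is a product of off-diagonal entries and principal minors, with the same total order~\cite[Ch.~II]{GK}. Hence all minors of $B$ are non-negative, and each changes by a factor between $e^{-CM\delta}$ and $e^{CM\delta}$. In the second case the same holds for $(y-J)^{-1}=\Sigma B^{-1}\Sigma$, since by Jacobi's identity its minors are minors of $B$ divided by $\det B$.

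Let $\tau_k(\varphi)$ be the leading principal minor of order $k$ of $\varphi(J)$, with $\tau_0=1$. The Cauchy--Binet formula expresses it as a sum of products of $n$ of these non-negative minors. Therefore $\log\tau_k(\varphi)$ changes by at most $CnM\delta$. The same argument applies to $\tau_k((x+3)\varphi)$.

Let $\nu$ be the probability measure of $J$. Then $\varphi(J)$ is the Gram matrix, in $L^2(\varphi\nu)$, of the orthonormal polynomials of $\nu$. So $\tau_k(\varphi)$ is the quotient of the Hankel determinants of order $k$ of $\varphi\nu$ and $\nu$. Consequently, the coefficients $\wh a_k$ of $J^\varphi$ and the leading principal minors $\rho_k$ of $J^\varphi+3$ are
\[
\wh a_k=a_k\,\frac{\tau_{k+1}(\varphi)\,\tau_{k-1}(\varphi)}{\tau_k(\varphi)^2},\qquad
\rho_k=\frac{\tau_k((x+3)\varphi)}{\tau_k(\varphi)} .
\]
This gives the required bound for $\log\wh a_k$. Finally,
\[
\wh b_k+3=\frac{\rho_{k+1}}{\rho_k}+\wh a_k\frac{\rho_{k-1}}{\rho_k},
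\]
where the last term is absent for $k=0$. The terms on the right are positive and at most $5$, and their logarithms change by at most $CnM\delta$. Hence $\wh b_k$ changes by at most $CnM\delta$.
\end{proof}

\begin{rem}
Deriving relative perturbation bounds from total non-negativity is a familiar idea in numerical linear algebra; see for example~\cite{Koev}.
\end{rem}

We use the standard model of floating point arithmetic. Each operation has relative error at most $u$, and there is no overflow or underflow. A Jacobi matrix is stored through its coefficients $a_k,b_k$, and we say that $J$ is \emph{given} if the stored matrix is within $d$-distance $3u$ of it.

\begin{cor}\label{cor:round}
Let $J$ be given, with spectrum in an interval $\Delta\subset[-1,1]$. Let $\varphi=\prod_{i=1}^n|x-y_i|^{\pm1}$, where the $y_i\in[-2,2]$ are floating point numbers with $\dist(y_i,\Delta)\ge3g/4$. If $nu\le c$, then the $n$ corresponding steps do not break down, and the computed matrix is within $d$-distance $Cn^3M^2u$ of $J^\varphi$.
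\end{cor}
\begin{proof}
Consider one step~\eqref{eq:step}, applied to a matrix with spectrum in the $g/8$-neighbourhood of $\Delta$. The computed values satisfy
\[
p_k=(1+\delta_k)\,a_k/q_{k-1},\qquad q_k=\big((b_k-y)(1+\delta_k')-p_k\big)(1+\delta_k''),
\]
where each $\delta$ is at most $u$ in absolute value. Put
\[
p_k^*=\frac{p_k}{1+\delta_k'},\qquad q_k^*=\frac{q_k}{(1+\delta_k')(1+\delta_k'')}.
\]
These satisfy the exact recursion for a matrix $J^*$ with the same $b_k$ and with $a_k^*=a_k(1+O(u))$. Inductively, the leading blocks of $J^*-y$ are definite, so no $q_k$ vanishes. Also $p_k^*$ and $q_k^*$ never have opposite signs, and their sum is $b_k-y$, so they are bounded by $4$. Thus $J^*$ is within $Cu$ of the input, and the output is within $Cu$ of the exact transform of $J^*$. Reversal preserves $d$, so this holds for Geronimus steps too.

Each step moves the spectrum by at most $Cu$. As $nu\le c$, all the spectra stay in the $g/8$-neighbourhood of $\Delta$. The whole computation is thus an exact one interrupted by $2n+1$ perturbations of size $Cu$. By Theorem~\ref{thm:lip}, each of these changes the final result by at most $C(nM)^2u$.
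\end{proof}

\subsection{Truncation}

Fix $0<\eps<1$ and put
\[
L=N_1+\dots+N_r+r+\log(1/\eps),\qquad
\Omega_j=\{z:\ |z|\le2,\ \dist(\operatorname{Re}z,\Delta_j)\ge g/2\}.
\]
If $i$ is adjacent to $j$, then $\Omega_j$ contains the complex $g/2$-neighbourhood of $\Delta_i$. For a pair $(Q,R)$ of degree $N_j$ of any measure on $\Delta_j$, formula~\eqref{eq:m} gives $|m|\ge|\operatorname{Re}m|\ge c$ and $|m'|\le C$ on $\Omega_j$. Hence
\begin{equation}\label{eq:logder}
|Q'/Q|+|R'/R|\le C(N_j+1)\quad\text{on }\Omega_j .
\end{equation}

We also use Bernstein's theorem~\cite[Thm~8.2]{Tre} in the following form. A function that is analytic and bounded by $1$ within distance $g/4$ of an interval $\Delta\subset[-1,1]$ can be approximated on $\Delta$ within $Ce^{-ck}$ by a polynomial of degree at most $k$.

\begin{lem}\label{lem:trunc}
Let $w$ be positive on $\Delta_j$, and analytic and zero-free in its $g/2$-neighbourhood, with $|w'/w|\le C_1L$ there. Here $C_1$ depends only on $g$. Let $(Q,R)$ and $(Q^M,R^M)$ be the pairs of degree $N_j$ of $w\sigma_j$ and $w\sigma_j^M$. If $M\ge CL$, then corresponding zeros of $Q$ and $Q^M$ differ by at most $e^{CL-cM}$, and
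\[
|Q^M/Q-1|+|R^M/R-1|\le e^{CL-cM}\quad\text{on }\Omega_j .
\]
\end{lem}
\begin{proof}
Normalize $w(\alpha_j)=1$. Then $e^{-CL}\le|w|\le e^{CL}$ in the neighbourhood. Apply Bernstein's theorem to $w'$ and integrate. This gives a real polynomial $p$ of degree at most $M/2$ with $|w-p|+|w'-p'|\le e^{CL-cM}$ on $\Delta_j$. For $M\ge CL$ it follows that $p>0$ on $\Delta_j$ and $\Var\log(p/w)\le e^{CL-cM}$. By Theorem~\ref{thm:one}, applied to both measures, it suffices to prove the lemma with $p$ in place of $w$.

We may assume $M\ge4N_j$. Then $p\sigma_j$ and $p\sigma_j^M$ have the same $Q$ and the same $\gamma$. The two probability measures in~\eqref{eq:m} have the same moments up to order $M-1$. By Bernstein's theorem for $x\mapsto(z-x)^{-1}$, their Cauchy transforms $m$ and $m^M$ differ by at most $Ce^{-cM}$ on $\Omega_j$. Since $R^M/R=m^M/m$ and $|m|\ge c$ there, the lemma follows.
\end{proof}

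\subsection{The algorithm}\label{ss:alg}

The input consists of the Jacobi matrices $J_j$ of $\sigma_j^M$, that is, of the coefficients $a_k,b_k$ of $\sigma_j$ with $k<M$. The other parameters are an integer $K$ and a tolerance $\eta$. A rational function is stored as a list of zeros and poles. Start with $w_1=\dots=w_r=1$, and perform the following round for $k=0,1,\dots,K$.

\begin{itemize}
\item[1)] For each $j$, compute $J_j^{|w_j|}$. Use one Christoffel step for each zero of $w_j$ and one Geronimus step for each pole.
\item[2)] For each computed matrix, find by bisection, to accuracy $\eta/2$, the eigenvalues of the leading block of size $N_j$, of the trailing block of size $M-N_j-1$, and of the whole matrix. Take them as the zeros of monic polynomials $\wt Q_j$, $\wt U_j$ and $\wt W_j$, and put $\wt R_j=\wt U_j/\wt W_j$.
\item[3)] Replace each $w_j$ by $G_{j,j^-}/G_{j,j^+}$, formed from the functions $\wt Q_i$ and $\wt R_i$.
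\end{itemize}

Bisection is stable~\cite[\S5.3.4]{Dem}. For a symmetric tridiagonal matrix of size at most $M$ and norm at most $2$, and for $\eta\ge Cu$, it finds all eigenvalues to accuracy $\eta/2$ in $O(M^2\log(1/\eta))$ operations.

\begin{thm}\label{thm:alg}
There are constants $C_0,C,c>0$, depending only on $g$, with the following property. Choose
\[
M=\lceil C_0L\rceil,\qquad K=\lceil C_0\log(L/\eps)\rceil,\qquad \eta=\frac{\eps}{C_0r^2M},
\]
and suppose that
\begin{equation}\label{eq:u}
u\le c\,\eps\,r^{-5}L^{-6}.
\end{equation}
Then the algorithm does not break down, and it uses at most $Cr^2L^2\log^2(L/\eps)$ operations. In the last round, each zero of $\wt Q_j$ is within $\eps$ of the corresponding zero of $Q_j$, and
\[
|\wt Q_j/Q_j-1|+|\wt R_j/R_j-1|\le\eps\quad\text{on }\Omega_j,\qquad 1\le j\le r.
\]
\end{thm}
\begin{proof}
In the error estimates below, $C$ and $c$ do not depend on $C_0$. We first take $C_0$ large, and then take the constant in~\eqref{eq:u} small.

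We show by induction that at the start of each round, every $w_j$ has three properties: it has at most $2rM$ linear factors; its zeros and poles lie in $[-2,2]$, at distance at least $3g/4$ from $\Delta_j$; and $|w_j'/w_j|\le C_1L$ in the $g/2$-neighbourhood of $\Delta_j$. They hold trivially in round $0$.

Assume that they hold in round $k$. By Corollary~\ref{cor:round}, the error in step 1) is at most $Cr^3M^5u$. By~\eqref{eq:u} and Weyl's inequality, each eigenvalue found in step 2) is then within $\eta$ of the exact one for $|w_j|\sigma_j^M$. We may assume $\eta\le g/4$.

Let $(Q^M,R^M)$ be the exact pair of this measure. On $\Omega_j$, the functions $\wt Q_j$ and $\wt R_j$ differ from $Q^M$ and $R^M$ by factors $1+O(M\eta)$. Their logarithmic derivatives differ by at most $CM\eta\le1$. Together with~\eqref{eq:logder}, this gives the three properties for round $k+1$, with $C_1$ depending only on $g$.

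Let $f^k=(\log|w_j|)_{j=1}^r$ at the start of round $k$. By the previous paragraph and Lemma~\ref{lem:trunc}, the computed pairs approximate the exact pairs of $e^{f^k_j}\sigma_j$ with error at most
\[
\delta=CM\eta+e^{CL-cM}\le\frac{C\eps}{C_0r^2}.
\]
This bounds both the errors in the zeros and the relative errors on $\Omega_j$. The last inequality holds for large $C_0$, since $L\ge r+\log(1/\eps)$.

Cauchy's estimate on discs of radius $g/2$ now gives $\|f^{k+1}-Tf^k\|\le Cr^2\delta$. We have $f^0=0$, and $\|f^*\|=\|Tf^*\|\le CL^2$ by~\eqref{eq:logder}. Also $\theta\le1-c$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:final}
\|f^k-f^*\|\le C\theta^kL^2+\frac{Cr^2\delta}{1-\theta}\le\frac{C\eps}{C_0}\qquad(k\ge K).
\end{equation}
By parts i) and iii) of Theorem~\ref{thm:one}, the errors in the last round are at most $C\eps/C_0\le\eps$.

Step 1) takes $O(r^2M^2)$ operations and step 2) takes $O(rM^2\log(1/\eta))$. Multiplying by $K+1$ gives the operation count.
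\end{proof}

\begin{rem}
For an Angelesco system $P_{\bm n}=Q_1\cdots Q_r$, and for a Nikishin system $P_{\bm n}=Q_1$. So the theorem provides the nodes of simultaneous Gaussian quadrature for both classes, and~\eqref{eq:u} asks for $O(\log(r|\bm n|/\eps))$ bits. On the reversed trees it provides, in factored form, the type I Angelesco polynomials and the type I Nikishin forms $\Psi_j$, each up to a constant. We do not claim that the exponents in~\eqref{eq:u} are optimal.
\end{rem}

\begin{rem}
The theorem allows errors in the input. Hence two systems on the same intervals whose matrices $J_j$ are within $d$-distance $c\,\eps\,r^{-5}L^{-6}$ have zeros within $2\eps$ of each other. In this sense the problem itself is polynomially conditioned.
\end{rem}

\subsection{Recurrence coefficients and quadrature weights}\label{ss:weights}

Let $\mu_1,\dots,\mu_r$ be an Angelesco system of probability measures, and let all $n_j\ge1$. The nearest neighbour recurrence coefficients~\cite{VANN} are defined by
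\[
xP_{\bm n}=P_{\bm n+\bm e_j}+b_{\bm n,j}P_{\bm n}+\sum_{i=1}^ra_{\bm n,i}P_{\bm n-\bm e_i}.
\]
The weight of a zero $\xi$ of $P_{\bm n}$ in the simultaneous Gaussian rule for $\mu_j$ is
\[
\Lambda_j(\xi)=\frac1{P_{\bm n}'(\xi)}\int\frac{P_{\bm n}(x)}{x-\xi}\dd\mu_j(x).
\]
Put $w_j=P_{\bm n}/Q_j$, and let $Q_j^\flat$ be the monic orthogonal polynomial of degree $n_j-1$ for $|w_j|\mu_j$. Let $s\in(0,g]$ be a lower bound for the distance between any two zeros of $Q_jQ_j^\flat$, valid for all $j$.

\begin{cor}
Suppose that $L\eps\le c$ and that~\eqref{eq:u} holds. Then $2r+1$ runs of the algorithm, each with one additional round, give all $b_{\bm n,j}$ with absolute error at most $CL\eps$ and all $a_{\bm n,j}$ with relative error at most $CL\eps$. If $L^2\eps\le cs$, they also give every $\Lambda_j(\xi)$ with relative error at most $CL^2\eps/s$.
\end{cor}
\begin{proof}
Put $\gamma_j(\bm n)=\int Q_j^2w_j\dd\mu_j=\int x^{n_j}P_{\bm n}\dd\mu_j$ and $\gamma_j^\flat=\int(Q_j^\flat)^2w_j\dd\mu_j$. Comparing coefficients shows that $b_{\bm n,j}$ is the sum of the zeros of $P_{\bm n+\bm e_j}$ minus the sum of the zeros of $P_{\bm n}$. Integrating the recurrence against $x^{n_j-1}\mu_j$ gives
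\[
a_{\bm n,j}=\gamma_j(\bm n)/\gamma_j(\bm n-\bm e_j).
\]
Orthogonality and the definition of $R_j$ give
\begin{equation}\label{eq:weights}
\Lambda_j(\xi)=\frac{\gamma_j^\flat}{Q_j^\flat(\xi)P_{\bm n}'(\xi)}\quad(\xi\in\Delta_j),\qquad
\Lambda_j(\xi)=-\frac{\gamma_j(\bm n)R_j(\xi)}{P_{\bm n}'(\xi)}\quad(\xi\notin\Delta_j).
\end{equation}

Run the algorithm at $\bm n$ and at each $\bm n\pm\bm e_j$. By~\eqref{eq:final}, the conclusions of Theorem~\ref{thm:alg} hold in both of the last two rounds. In the last round the weight on $\Delta_j$ is therefore a monic polynomial $\wt w_j$ whose zeros are within $\eps$ of those of $w_j$. So $\log(\wt w_j/w_j)$ has supremum norm and variation at most $CL\eps$ on $\Delta_j$.

Replacing $w_j$ by $\wt w_j$ changes $\gamma_j$ and $\gamma_j^\flat$ by factors $1+O(L\eps)$, by the extremal property of monic orthogonal polynomials. It moves the zeros of $Q_j^\flat$ by at most $CL\eps$, by Theorem~\ref{thm:one}. Replacing $\mu_j$ by $\mu_j^M$ changes none of these quantities, because the Gauss rule is exact for the polynomials involved.

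The mass of $|\wt w_j|\mu_j$ is the product of the numbers $|q_0|$ from the successive steps~\eqref{eq:step}. Multiplying it by $\wh a_1\cdots\wh a_k$, taken from the final matrix, gives the squared norm of the monic orthogonal polynomial of degree $k$. By Corollary~\ref{cor:round}, each of these at most $2L$ factors is computed with relative error at most $C\eta$. The signs are known. So we obtain $\gamma_j$ and $\gamma_j^\flat$ with relative error at most $CL\eps$. One more bisection gives the zeros of $Q_j^\flat$.

The statements about $a_{\bm n,j}$ and $b_{\bm n,j}$ follow. In~\eqref{eq:weights}, the numbers $Q_j^\flat(\xi)$ and $P_{\bm n}'(\xi)$ are products of at most $L$ differences. Each difference has absolute value at least $s$ and is known to within $CL\eps$. Finally, $R_j(\xi)$ is known with relative error at most $CL\eps$, by Theorem~\ref{thm:alg} and~\eqref{eq:logder}. This proves the statement about the weights.
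\end{proof}

\begin{rem}
Some dependence on the spacing of the zeros is unavoidable. Already for one measure, the individual Gauss weights at nearly coincident nodes are ill-conditioned functions of the Jacobi coefficients. Here this dependence costs $O(\log(L/s))$ additional bits.
\end{rem}

\end{document}
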